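# Interacting fermions with random long-range hopping: Absence of many-body localization up to the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of spinless fermions with nearest-neighbor interactions and Gaussian hopping that decays as $r^{-\alpha}$. We prove that for $1/2<\alpha\le1$ the density of localized quasiparticles vanishes in the thermodynamic limit, for any interaction, disorder strength and nonzero temperature. In particular, no quasi-local unitary diagonalizes the Hamiltonian. This includes the critical point $\alpha=1$, which the original numerical study left undecided. For all $\alpha>1/2$ we also show that the momentum distribution is thermal whether or not the chain is localized, and that the density cannot relax faster than a power law. We do not prove that the density thermalizes.

---

Whether an isolated quantum system reaches equilibrium depends on whether its excitations can move. Anderson showed that disorder can stop them if the hopping decays fast enough [1]. Levitov argued that in one dimension a decay as slow as $1/r$ prevents this, because every site then finds infinitely many resonant partners [2]. Localization can survive short-range interactions [3]. Local spectral functions then consist of sharp lines [4], and a quasi-local unitary turns product states into eigenstates. Such unitaries have been constructed for short-range chains under an assumption on level statistics [5,6].

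Much less is established when interactions and long-range hopping are both present. Khatami, Rigol, Relaño and García-García diagonalized such a chain with up to 18 sites [7]. They found thermalization with power-law relaxation for $\alpha\lesssim1$, localization for $\alpha\gtrsim1.2$, and inconclusive results near $\alpha=1$. Related numerical studies followed [8]. Resonance and avalanche arguments predict that interactions push delocalization beyond $\alpha=1$ [9,10], and hydrodynamics predicts power-law tails [11,12], but these arguments are heuristic. The closest rigorous result known to us concerns free particles, and bounds their localization length from below when the bandwidth grows with the system size [13].

Here we prove Levitov's criterion for the interacting chain, at fixed couplings and with no assumption on its spectrum. On a ring of $L$ sites, let

$$
H=\sum_{i<j}J_{ij}h_{ij}+\sum_iJ_{ii}n_i+V\sum_i\left(n_i-\tfrac12\right)\left(n_{i+1}-\tfrac12\right),\tag{1}
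$$

where $h_{ij}=f_i^\dagger f_j+f_j^\dagger f_i$. The $J_{ij}=J_{ji}$ are independent centered Gaussians. The diagonal ones have a fixed positive variance. For two sites at distance $r$, the standard deviation obeys $\sigma_-r^{-\alpha}\le\sigma_{ij}\le\sigma_+r^{-\alpha}$ with $\sigma_->0$. This covers the model of Ref. [7] for every value of its bandwidth parameter. We take $\alpha>1/2$, so that $\sum_j\sigma_{ij}^2$ is bounded, and write $\mathbb E$ for the disorder average.

We first say what a localized excitation is. Let $\{v\}$ be an orthonormal eigenbasis of $H$, with energies $E_v$ and definite particle numbers $N_v$. Give $v$ its weight $p_v$ in the state $\varrho=e^{-bH-aN}/Z(H)$, where $a$ and $b$ are any real numbers.

Fix $0<\kappa\le1$, an accuracy $\epsilon$, a range $\ell$ and a line width $\eta\ge0$. We say that $v$ *carries a quasiparticle at site $i$* if the following two conditions hold. First, there is a unit vector $m$ with $N_v+1$ particles such that, for some energy $E$,

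$$
\|(H-E)m\|\le\eta,\qquad |\langle m|f_i^\dagger|v\rangle|\ge\kappa.\tag{2}
$$

Second, a local operator implements the transition $|m\rangle\langle v|$. That is, some $B$ built from the sites within distance $\ell$ of $i$, raising $N$ by one and with $\|B\|\le1$, satisfies

$$
\|B^\dagger m-v\|\le\epsilon,\qquad \|B\psi-m\langle v|\psi\rangle\|\le\epsilon\quad\text{for }\psi=v,\ m,\ f_im,\ f_i^\dagger m.\tag{3}
$$

For example, a pole of the local spectral function with residue $z$ close to one satisfies (3) with $B=f_i^\dagger$ and $\epsilon=O(\sqrt{1-z})$. In general $B$ may be an arbitrarily complicated many-body operator. Our order parameter is

$$
P=\mathbb E\,\frac1L\sum_{i,v}p_v\,\mathbf 1[v\text{ carries a quasiparticle at }i].
$$

As shown below, a quasi-local diagonalization forces $P$ to stay positive for some $\kappa$ and every $\epsilon$, once $\ell$ is large enough.

**Theorem.** *There is an absolute constant $c_0>0$ with the following property. Let $1/2<\alpha\le1$ and $\epsilon\le c_0\kappa^8$, and let $V,a,b,\sigma_\pm,\ell$ be arbitrary. Then, for large $\Lambda=\min(L,1/\eta)$,*

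$$
P\le\begin{cases}C(\ln\Lambda)^{-1/3},&\alpha<1,\\ C(\ln\ln\Lambda)^{-1/3},&\alpha=1,\end{cases}\tag{4}
$$

*where $C$ does not depend on $L$ or $\eta$.*

Turning a divergent count of resonances into a proof usually requires some independence between them, as in the one-particle work of Aizenman and Warzel [14]. With interactions none is available, and the resonances might pile up on a few states. We therefore weight each resonance by the inverse of the spectral weight that competes with it. We will (i) show that quasiparticles have many resonant pairs, (ii) show that each pair makes a local observable relax after a small change of one hopping amplitude, (iii) add up these effects without overcounting, and (iv) show that the resulting relaxation cannot occur on every time scale.

Below, $C$ and $c$ may depend on all parameters except $L$, $\eta$ and the scales $\delta,R,\Omega$ introduced next. The symbols $O(\epsilon)$ and $\simeq$ denote errors bounded by an *absolute* constant times $\epsilon$. It suffices to take $\epsilon=c_0\kappa^8$.

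We begin with two reductions. The allowed operators $B$ have a finite $\epsilon$-net in operator norm, whose size depends only on $\ell$ and $\epsilon$. At the price of doubling the errors in (3) and changing $C$, we may therefore use the translates $B_i$ of one fixed operator. Next, (2) implies

$$
\kappa|E-E_v|\le\eta+\|[H,f_i^\dagger]\|\le\eta+|V|+\Big(\sum_jJ_{ij}^2\Big)^{1/2}.
$$

The right side has Gaussian tails, uniformly in $L$. Hence $P\le P_\Omega+Ce^{-c\Omega^2}$ for $\Omega\ge1$, where $P_\Omega$ counts only quasiparticles with $|E-E_v|\le\Omega$.

**(i)** Choose an energy scale $\delta\le1$ with $\eta\le\epsilon\delta/2$. For each $(v,i)$ counted in $P_\Omega$, pick one quasiparticle and assign to it the point $e$ of the grid $\epsilon\delta\mathbb Z$ nearest to $E$. Then

$$
\|(H-e)m\|\le\epsilon\delta,\qquad|e-E_v|\le\Omega+1.
$$

Cut the ring into arcs $X$ with lengths between $R$ and $2R$. For given $(X,v,e)$, let $K$ be the number of sites of $X$ assigned to $e$, and set

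$$
\lambda=\sum_{l\in X}\langle B_lv|\Gamma_e|B_lv\rangle,\qquad\Gamma_e=\frac{\delta^2}{(H-e)^2+\delta^2}.
$$

We call two of these $K$ sites a *resonant pair* if their distance exceeds $2\ell$. There are at least $K(K-q)_+$ ordered resonant pairs, where $q=4\ell+1$. Consider the weighted count

$$
W=\mathbb E\,\frac1L\sum_{X,v,e}p_v\,\frac{K(K-q)_+}{\lambda},
$$

omitting the terms with $K=0$. Since $\sum_e\Gamma_e\le1+\pi/\epsilon$, we have $L^{-1}\sum_{X,v,e}p_v\lambda\le C$. There are at most $L/R$ arcs, and at most $C\Omega/\delta$ grid points occur for each $v$. Therefore

$$
\mathbb E\,\frac1L\sum_{X,v,e}p_v(K-q)_+\ge P_\Omega-\frac{C\Omega}{R\delta}.
$$

The Cauchy–Schwarz inequality and $(K-q)_+^2\le K(K-q)_+$ now give

$$
P_\Omega\le\frac{C\Omega}{R\delta}+C\sqrt W.\tag{5}
$$

**(ii)** Take a resonant pair $(i,j)$, and call its two vectors $x=m_i$ and $y=m_j$. Put $u_i=\langle v|f_i|x\rangle$, $u_j=\langle v|f_j|y\rangle$ and $Q_i=B_i^\dagger B_i$. By (3) and particle-number conservation,

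$$
Q_iv\simeq v,\quad Q_ix\simeq0,\quad Q_if_ix\simeq u_iv,\quad Q_if_i^\dagger x\simeq0.
$$

The even operator $Q_i$ commutes with $B_j$, $f_j$ and $f_j^\dagger$. Because $y\simeq B_jv$, it leaves $y$, $f_jy$ and $f_j^\dagger y$ unchanged up to $O(\epsilon)$. Inserting $Q_i$ in the scalar products gives $\langle y|x\rangle\simeq0$ and

$$
\langle y|h_{ij}|x\rangle=\langle f_jy|f_ix\rangle-\langle f_j^\dagger y|f_i^\dagger x\rangle\simeq u_iu_j^*.\tag{6}
$$

This matrix element thus has modulus at least $\kappa^2-O(\epsilon)$.

Now shift a single amplitude toward zero:

$$
H'=H+\theta h_{ij},\qquad\theta=-\delta\,\mathrm{sgn}\,J_{ij}.
$$

Let $w(t)=e^{-i(H'-e)t}x$. Since $\|h_{ij}\|=1$, we have $\|\dot w\|=\|(H'-e)x\|\le2\delta$. It follows that

$$
\Big|\,i\frac{d}{dt}\langle y|w(t)\rangle-\theta\langle y|h_{ij}|x\rangle\Big|\le\epsilon\delta+2\delta^2t.
$$

Integrating up to $T=\kappa^2/(2\delta)$ gives $|\langle y|w(T)\rangle|\ge\kappa^4/4-O(\epsilon)$. Since $0\le Q_i\le1$ and $Q_iy\simeq y$,

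$$
\langle w(T)|Q_i|w(T)\rangle\ge\kappa^8/16-O(\epsilon),\qquad\langle w(0)|Q_i|w(0)\rangle\simeq0.
$$

Both estimates survive a time shift of at most $\tau=\epsilon/\delta$. With $Q_i(t)=e^{iHt}Q_ie^{-iHt}$, define

$$
D_i(H)=\frac1\tau\int_0^\tau\big[Q_i(t+T)-Q_i(t)\big]\,dt.
$$

This Hermitian operator has norm at most one and measures relaxation on the time scale $1/\delta$. We have shown that

$$
\|D_i(H')x\|\ge\kappa^8/16-O(\epsilon).\tag{7}
$$

**(iii)** Each pair has its own Hamiltonian $H'$, whose eigenstates we do not control. To add up the bounds (7), we rebuild $x$ from operators that depend only on $H'$. For any Hamiltonian, and for $\mu$ an integer power of two, define

$$
\Pi_e=\mathbf 1\big(|H-e|\le\delta/\epsilon\big),\qquad A_l=B_l^\dagger\Pi_eB_l,\qquad\mathcal A=\sum_{l\in X}A_l,
$$

$$
\chi_\mu=\mathbf 1\big(\mathcal A\le\mu/\epsilon^4\big),\qquad F=\Pi_eB_i\chi_\mu A_j.
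$$

A prime means that the operator is evaluated for $H'$.

The vectors $(H'-e)x$ and $(H'-e)y$ have norm at most $2\delta$. Thus $\Pi_e'x\simeq x$ and $\Pi'_ey\simeq y$, and consequently $A_j'v\simeq B_j^\dagger y\simeq v$.

For every vector $\psi$, the bound $\|H-H'\|=\delta$ gives

$$
\|(H-e+i\delta)\psi\|\le2\|(H'-e+i\delta)\psi\|.
$$

Squaring and inverting this operator inequality gives $\Gamma_e'\le4\Gamma_e$. Hence $\Pi_e'\le8\epsilon^{-2}\Gamma_e$ and $\langle v|\mathcal A'|v\rangle\le8\epsilon^{-2}\lambda$. Choose $\mu$ so that $\lambda\le\mu<2\lambda$. Markov's inequality then gives $\|(1-\chi_\mu')v\|^2\le8\epsilon^2$.

Altogether, $F'v\simeq\Pi_e'B_iv\simeq x$. If the absolute constant $c_0$ is small enough, (7) becomes

$$
\|D_i'F'v\|\ge\kappa^8/32.\tag{8}
$$

We also have $Z(H')\le e^{|b|}Z(H)$, and so

$$
\frac{p_v}{\lambda}\le Ce^{|b|\Omega}\,\frac{e^{-be-aN_v}}{\mu Z(H')}\,\|D_i'F'v\|^2.
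$$

Fix $i,j,e,\mu$ and sum this over the eigenstates for which $(i,j)$ is resonant with these values of $e$ and $\mu$. Extending the sum on the right to the whole basis bounds the result by $Ce^{|b|\Omega}\Phi_{ije\mu}(H')$, where

$$
\Phi_{ije\mu}(H)=\frac{e^{-be}}{\mu Z(H)}\,\mathrm{Tr}\big[D_i^2\,Fe^{-aN}F^\dagger\big]\ge0.
$$

This function no longer refers to any eigenbasis.

The map $J\mapsto J'=J-\delta\,\mathrm{sgn}J$ is at most two-to-one and has unit slope. The Gaussian density at $J$ is at most $e^{\delta^2/2\sigma_{ij}^2}$ times the density at $J'$. Therefore

$$
\mathbb E\,\Phi_{ije\mu}(H')\le2e^{\delta^2/2\sigma_*^2}\,\mathbb E\,\Phi_{ije\mu}(H),\qquad\sigma_*=\sigma_-(2R)^{-\alpha}.\tag{9}
$$

All pairs now refer to the same Hamiltonian, and we can sum over $j$, $\mu$ and $e$, in that order. The operators $A_j$, $\chi_\mu$ and $\Pi_e$ commute with $N$, and

$$
\sum_{j\in X}A_j^2\le\mathcal A,\qquad\sum_\mu\frac{\chi_\mu\mathcal A\chi_\mu}{\mu}\le\frac2{\epsilon^4},
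$$

$$
B_ie^{-aN}B_i^\dagger\le e^ae^{-aN},\qquad\sum_ee^{-be}\Pi_e\le Ce^{-bH}.
$$

The second inequality is a geometric series on each eigenvalue of $\mathcal A$; this is where the weight $1/\lambda$ is used. We obtain $\sum_{j,\mu,e}\Phi_{ije\mu}(H)\le C\,\mathrm{Tr}\,\varrho D_i^2$, and thus

$$
W\le Ce^{|b|\Omega+\delta^2/2\sigma_*^2}\,d(\delta),\qquad d(\delta)=\mathbb E\,\frac1L\sum_i\mathrm{Tr}\,\varrho D_i^2.\tag{10}
$$

**(iv)** The last step is a standard square-function estimate. Between eigenstates with energy difference $\omega$, the matrix element of $D_i$ is that of $Q_i$ times a factor of modulus at most

$$
\min\big(|\omega|T,\ 4/|\omega|\tau\big)\le C\min\big(|\omega|/\delta,\ \delta/|\omega|\big).
$$

The squares of these factors have a bounded sum over $\delta=2^{-n}$, uniformly in $\omega$. Since $\|Q_i\|\le1$, this gives $\sum_nd(2^{-n})\le C$. Some $\delta$ between $\Lambda^{-1/4}$ and $\Lambda^{-1/8}$ therefore has $d(\delta)\le C/\ln\Lambda$. For this $\delta$, Eqs. (5) and (10) yield

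$$
P\le Ce^{-c\Omega^2}+\frac{C\Omega}{R\delta}+\frac{C}{\sqrt{\ln\Lambda}}\exp\Big[\frac{|b|\Omega}2+\frac{\delta^2(2R)^{2\alpha}}{4\sigma_-^2}\Big].\tag{11}
$$

For $\alpha<1$, take $R=\lceil\delta^{-1/\alpha}\rceil$ and let $\Omega$ be a large multiple of $\sqrt{\ln\ln\Lambda}$. The first term is then $O(1/\ln\Lambda)$, the second is smaller than a negative power of $\Lambda$, and the third is $(\ln\Lambda)^{-1/2+o(1)}$.

For $\alpha=1$, take $R=\lceil M/\delta\rceil$ with $M=(\sigma_-/4)\sqrt{\ln\ln\Lambda}$, and $\Omega=M^{1/3}$. The third term is at most $(\ln\Lambda)^{-1/4+o(1)}$, and the second term dominates with order $M^{-2/3}$.

In both cases $R\le L$ and $\eta\le\epsilon\delta/2$ for large $\Lambda$. This proves the theorem. $\square$

We now deduce that the chain is not many-body localized in the usual sense. Let $\|Y\|_2^2=2^{-L}\mathrm{Tr}\,Y^\dagger Y$. Let $[Y]_{i,r}$ be the orthogonal projection of $Y$ onto the operators built from sites within distance $r$ of $i$. This conditional expectation does not increase the operator norm, and it preserves the amount by which $Y$ changes $N$. Call a family of number-conserving unitaries $U$, depending on $L$ and on the disorder, *quasi-local* if

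$$
\lim_{r\to\infty}\limsup_{L\to\infty}\mathbb E\,\frac1L\sum_i\big\|Y_i-[Y_i]_{i,r}\big\|_2^2=0
$$

for both $Y_i=Uf_iU^\dagger$ and $Y_i=U^\dagger f_iU$. No rate of decay is required, and $U$ need not be close to the identity. The unitaries of Ref. [6] have the corresponding property for spins.

**Corollary.** *For $1/2<\alpha\le1$, no quasi-local $U$ maps the Fock states to eigenstates of $H$.*

Suppose that one does, and take $a=b=0$. Probabilities and means will refer to the disorder, the site $i$ and a uniformly chosen Fock state $\phi$. Put $g=U^\dagger f_i^\dagger U$, so that $\|g\|_2^2=1/2$.

Choose $r_0$ such that $\|[g]_{i,r_0}\|_2^2$ has mean at least $1/4$ for large $L$. Consider the component of $g\phi$ on Fock states that agree with $\phi$ outside the box of radius $r_0$ around $i$. Its squared norm has mean at least $1/4$, so it is at least $1/8$ with probability at least $1/8$. In that event one such Fock state $\phi'$ satisfies

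$$
|\langle\phi'|g|\phi\rangle|\ge\kappa:=2^{-r_0-2}.
$$

Then $v=U\phi$ and $m=U\phi'$ satisfy (2) with $\eta=0$.

For $r\ge r_0$, let $S$ be the fermionic monomial on the box of radius $r$ that takes $\phi$ to $\phi'$ and annihilates every other occupation pattern of that box. We have $S\phi=\phi'$ and $S^\dagger\phi'=\phi$. Moreover, $SY\phi'=\phi'\langle\phi|Y|\phi'\rangle$ for every operator $Y$ on the box. Hence $B_0=USU^\dagger$ satisfies (3), with errors at most twice the norm of $(g-[g]_{i,r})\phi'$ or $(g-[g]_{i,r})^\dagger\phi'$. At most $2^{2r_0+1}$ states $\phi$ share the same $\phi'$, so these errors are small in mean square when $r$ is large.

Now fix $r$ and put $B=[B_0]_{i,\ell}$. There are finitely many monomials $S$, and each is a product of finitely many $f_l$ and $f_l^\dagger$. Quasi-locality thus makes the mean of $\|B-B_0\|_2^2$ arbitrarily small for large $\ell$. By the same counting, so are the mean square changes in (3).

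For this $\kappa$ and any $\epsilon$, Markov's inequality therefore gives an $\ell$ with $P\ge1/16$ for all large $L$. This contradicts (4). $\square$

The range of $\alpha$ cannot be enlarged uniformly in $V$. For $V=0$, $\alpha>1$ and small $\sigma_+$, the known fractional-moment argument [15] gives the opposite conclusion, as we briefly recall. Take $1/\alpha<\gamma<1$, so that $g_0=\sup_j\sum_{l\ne j}\mathbb E|J_{jl}|^\gamma$ is small. Let $G$ be the resolvent, at a real energy, of the matrix $J$ restricted to any set of sites, and let $G^{(j)}$ be the one with site $j$ removed. Averaging over $J_{jj}$ bounds $|G_{jj}|^\gamma$ by a constant $C_\gamma$. The identity $G_{jk}=-G_{jj}\sum_lJ_{jl}G^{(j)}_{lk}$, valid for $k\ne j$, then gives $\sum_k\mathbb E|G_{jk}|^\gamma\le2C_\gamma$ by induction on the number of sites.

An orbital has weight $1/(1+\|\xi\|^2)$ on site $i$, where $\xi_k=\sum_lG^{(i)}_{kl}J_{li}$ is evaluated at its energy. At any fixed energy, $\mathbb E\|\xi\|^\gamma\le2C_\gamma g_0$. The average over $J_{ii}$ does not affect $\xi$, and it bounds the spectral measure of site $i$ by a multiple of Lebesgue measure [16]. For small $g_0$ it follows that, with probability at least $1/2$, some orbital of bounded energy lies almost entirely on $i$. This orbital is empty with a Gibbs probability that is bounded below. Hence $P$ stays positive, already for $\ell=\eta=0$.

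We next turn to the quenches of Ref. [7], at a fixed particle number $N=\nu L$ and for any $\alpha>1/2$. One observable studied there is the momentum distribution

$$
n(k)=\frac1L\sum_{l,m}e^{ik(l-m)}\gamma_{lm},\qquad\gamma_{lm}=\langle f_l^\dagger f_m\rangle.
$$

The transformation $f_l\to s_lf_l$, with signs $s_l=\pm1$, preserves the interaction and the law of the disorder. Apply it to the Hamiltonians both before and after the quench. Then $\gamma_{lm}\to s_ls_m\gamma_{lm}$ in the state at any time, in the diagonal and microcanonical ensembles, and in any eigenstate selected by its energy. Averaging over the signs and using $0\le\gamma\le1$ gives

$$
\mathbb E|n(k)-\nu|^2\le\frac{2}{L^2}\,\mathbb E\,\mathrm{Tr}\,\gamma^2\le\frac{2\nu}L.
$$

For any two of these states, therefore,

$$
\mathbb E\,\frac1N\sum_k|n_1(k)-n_2(k)|\le\sqrt{8/N}.\tag{12}
$$

The left side is the thermalization indicator used in Ref. [7]. Its saturation at a nonzero value, suggested there for $\alpha\gtrsim1.2$, cannot occur for $n(k)$, even in a localized phase. Similar self-averaging has been observed for free fermions [17]. The argument does not apply to the structure factor or to the maximum over eigenstates.

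The density, by contrast, always relaxes slowly. Start from a uniformly chosen $N$-particle Fock state $\phi$, and define

$$
\Delta(t)=\mathbb E\,\mathrm{avg}_\phi\,\frac1L\sum_i\big(\langle\phi|n_i(t)|\phi\rangle-\nu\big)^2.
$$

The usual conservation argument can be applied without a Lieb–Robinson bound. Let $\rho_k=L^{-1/2}\sum_le^{ikl}n_l$, and let $\|Y\|_N^2=\mathrm{avg}_\phi\|Y\phi\|^2$. For $k\ne0$,

$$
\mathrm{avg}_\phi|\langle\phi|\rho_k|\phi\rangle|^2=c_\nu:=\frac{N(L-N)}{L(L-1)}.
$$

The interaction commutes with $\rho_k$. The operators $f_i^\dagger f_j$ with $i\ne j$ are orthogonal and have squared norm $c_\nu$. Thus

$$
\mathbb E\|\rho_k(t)-\rho_k\|_N^2\le t^2\,\mathbb E\|[H,\rho_k]\|_N^2=c_\nu t^2\,\Xi(k),
$$

where $\Xi(k)=L^{-1}\sum_{l\ne m}\sigma_{lm}^2|e^{ikl}-e^{ikm}|^2$. Parseval's identity and the triangle inequality give

$$
\Delta(t)\ge\frac{c_\nu}L\sum_{k\ne0}\Big(1-t\sqrt{\Xi(k)}\Big)_+^2.
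$$

For $|k|\le\pi$ we have $\Xi(k)\le C\sum_{r\ge1}r^{-2\alpha}\min(1,k^2r^2)$. This is $O(|k|^{2\alpha-1})$ for $\alpha<3/2$ and $O(k^2)$ for $\alpha>3/2$. For $0<\nu<1$ and every $t\ge1$, it follows that

$$
\liminf_{L\to\infty}\Delta(t)\ge c\,t^{-z},\qquad z=\max\Big(1,\frac2{2\alpha-1}\Big),\tag{13}
$$

with an additional logarithmic factor at $\alpha=3/2$. The density thus has no exponential relaxation time, for any $V$. Lévy hydrodynamics [12] predicts the exponent $z/2$, so we do not expect (13) to be sharp.

Two questions remain open. The theorem excludes localized quasiparticles, but it does not show that $\Delta(t)$ tends to zero or that the density satisfies eigenstate thermalization. It also says nothing about the interacting chain at $\alpha>1$. The instabilities predicted there [9,10] involve higher orders in the hopping than the single resonance of Eq. (6).

In conclusion, we have proved that the interacting chain of Ref. [7] is not many-body localized for $1/2<\alpha\le1$, however strong the disorder. At every nonzero temperature its eigenstates carry a vanishing density of localized quasiparticles, and no quasi-local unitary diagonalizes it. This includes the critical exponent, and the range is optimal among statements that hold for all $V$. For every $\alpha>1/2$, the momentum distribution is thermal by symmetry, while the density approaches its thermal value no faster than a power law.

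---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990); arXiv:cond-mat/9908178; A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).

[3] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[4] R. Nandkishore, S. Gopalakrishnan, and D. A. Huse, arXiv:1402.5971.

[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[6] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[7] E. Khatami, M. Rigol, A. Relaño, and A. M. García-García, arXiv:1103.0787.

[8] G. De Tomasi, arXiv:1811.04941; S. Nag and A. Garg, arXiv:1903.07354.

[9] N. Y. Yao *et al.*, Phys. Rev. Lett. **113**, 243002 (2014); A. L. Burin, Phys. Rev. B **92**, 104428 (2015).

[10] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[11] J. Lux, J. Müller, A. Mitra, and A. Rosch, arXiv:1311.7644.

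[12] A. Schuckert, I. Lovas, and M. Knap, arXiv:1909.01351.

[13] J. Fan, F. Yang, and J. Yin, arXiv:2604.12248.

[14] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[17] S. Ziraldo and G. E. Santoro, arXiv:1211.4465; P. Łydżba, R. Świętek, M. Mierzejewski, M. Rigol, and L. Vidmar, arXiv:2404.02199.
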